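# Quasi-stationary states of the evolving voter model on dense graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the evolving voter model, a vertex that disagrees with a neighbour either copies the neighbour or moves the connecting edge elsewhere. Durrett et al. conjectured that, when copying is frequent, the system relaxes to a one-parameter family of quasi-stationary states and then diffuses along this family, with a diffusion coefficient that is quadratic in the opinion density. We consider the dense version of the model introduced by Basu and Sly, at a large but fixed copying rate, for as long as the opinion density stays in a given compact subset of $(0,1)$. For both of the standard rewiring rules we construct the quasi-stationary states, prove that the system follows them, and derive the diffusion limit. We also show that the diffusion coefficient is not quadratic. The discrepancy is of first order in the inverse copying rate for rewire-to-random, and of third order for rewire-to-same.

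## 1. Introduction

### 1.1 Background

The evolving voter model is a basic example of a network that changes together with the process running on it. Each vertex holds opinion $0$ or $1$. When the two ends of an edge disagree, one of them either copies the other, or keeps the edge and moves its far end to a new vertex. The new vertex is drawn from the whole population (*rewire-to-random*) or from the vertices that agree with the mover (*rewire-to-same*). The model goes back to Holme and Newman [9], and the two-opinion version to Durrett et al. [7].

On the basis of simulations on sparse graphs, [7, Conjectures 1 and 2] give the following picture of the phase in which copying is frequent.

- **(A)** The system quickly reaches a quasi-stationary state that depends only on the current density $p$ of opinion $1$. In particular, the density of discordant edges is a function of $p$, called the *arch*.
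- **(B)** On a longer time scale $p$ performs a diffusion, and the system follows the corresponding states.
- **(C)** The arch, and hence the diffusion coefficient, is a parabola $c\,p(1-p)-b$, with $b=0$ for rewire-to-same.

The main rigorous result is due to Basu and Sly [5], who start from a dense Erdős–Rényi graph on $n$ vertices and let copying occur with probability $\beta/n$. They show that for small $\beta$ the graph splits after order $n^2$ updates. For large $\beta$ it survives for order $n^3$ updates, until the minority density has dropped to a prescribed level $\varepsilon$. Their proof keeps the graph close to an Erdős–Rényi graph, with an error that is small for large $\beta$ but does not vanish as $n\to\infty$. It therefore leaves (A)–(C) open. Basak, Durrett and Zhang [4] study the quasi-stationary states through the pair approximation and an approximate master equation.

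Limit theorems are available for related models. In [3] laws of large numbers are derived on bounded time intervals for opinions on dense dynamic graphs. Diffusion limits are obtained in [1], where the opinions move infinitely faster than the edges, and in [2], where the rewiring ignores the opinions.

### 1.2 Motivation

We aim to decide (A)–(C) for the dense model, in the regime in which [5] proves survival: $p\in[\varepsilon,1-\varepsilon]$ and $\beta\ge\beta_0(\varepsilon)$. For both rewiring rules we go beyond [5] as follows:

- (i) We construct a stationary limiting dynamics for each $p$ and prove that it is unique (Theorem 2.2).
- (ii) We prove (A), uniformly over the whole diffusive time scale (Theorem 3.2).
- (iii) We prove (B) (Theorem 3.3).
- (iv) We expand the arch in powers of $1/\beta$, and deduce that (C) is false (Theorem 4.1 and Corollary 4.2).

Our starting point is an idea of Braunsteins, den Hollander and Mandjes [6]. In a dense graph whose edges are driven by vertex types, a change in the paths of the types has an exponential cost of order $n$, while a macroscopic deviation of the edges given these paths has a cost of order $n^2$. The graph can thus be replaced by a reference kernel built from the paths, and feedback can be handled by comparison with a *mimicking process*. In [6] the types evolve autonomously and the time horizon is bounded; see [3] for mimicking processes with feedback on the vertices.

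Here the type of a vertex is its entire opinion history, and the horizon is of order $n$. The main new ingredient is a proof that the limiting dynamics forgets its past. For this we show that the law of a history responds to a perturbation of the flip rates with a factor of about $\sqrt\beta$, while the flip rates respond to that law with a factor of about $1/\beta$. Two further tools are borrowed: freezing the graph while the opinions mix, from [5], and the asymptotic coupling argument of Hairer, Mattingly and Scheutzow [8].

### 1.3 Outline

In Section 2 we define the limiting dynamics and state its uniqueness. In Section 3 we define the finite system and state the two limit theorems. Section 4 describes the shape of the arch and the scope of the results. The proofs are collected in Section 5, apart from a third-order computation that is carried out in Appendix A.

## 2. The limiting dynamics

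Section 2.1 fixes notation. In Section 2.2 we define *flows*, which describe an infinite population. In Section 2.3 we use them to define the quasi-stationary states.

### 2.1 Notation

Fix $\rho\in(0,1)$ and $\varepsilon\in(0,\frac12)$, and put $c_0=\varepsilon^2\rho$ and $C_0=3$. For $p\in[\varepsilon,1-\varepsilon]$ and $\alpha\in\{0,1\}$, let
$$v=p(1-p),\qquad \theta=1-2p,\qquad \eta(\alpha)=\alpha-p,\qquad q(\alpha)=2v+\theta\eta(\alpha).$$
Thus $q(\alpha)$ is the fraction of the population that disagrees with $\alpha$. The rewiring rule is encoded by
$$w(\alpha,\alpha')=\begin{cases}1,&\text{rewire-to-random},\\ \mathbf 1\{\alpha=\alpha'\}/(1-q(\alpha)),&\text{rewire-to-same},\end{cases}$$
and we put $\gamma(\alpha)=w(\alpha,0)+w(\alpha,1)$. If $\alpha'$ is Bernoulli$(p)$, then $w(\alpha,\alpha')$ has mean $1$ and $\gamma(\alpha')$ has mean $2$.

Let $J=[t_0,0]$, where $t_0=-\infty$ stands for $J=(-\infty,0]$. Let $\Omega$ be the set of càdlàg paths $J\to\{0,1\}$, with natural filtration $(\mathcal F_t)$. For $\omega,\omega'\in\Omega$, put
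$$R_{s,t}(\omega,\omega')=\exp\Big(-2\int_s^t|\omega_r-\omega'_r|\,\mathrm dr\Big).$$
This is the probability that an edge between vertices with these histories is not moved during $[s,t]$.

### 2.2 Flows

An *environment* with density $p$ is a random pair $(\omega',\xi')$, adapted to some filtration, such that $\mathbb P(\omega'_t=1)=p$, $c_0\le\xi'_t\le C_0$, and $\omega'$ flips with intensity $\beta\xi'_t$. Write $\mathbb E'$ for its expectation. For a path $\omega\in\Omega$, consider the equations
$$a_t(\omega,\omega')=\rho R_{t_0,t}+\int_{t_0}^tR_{s,t}\,w(\omega_s,\omega'_s)\big(x_s(\omega)+\xi'_s\big)\,\mathrm ds,\tag{2.1}$$
$$x_t(\omega)=\mathbb E'\big[a_t(\omega,\omega')\,|\omega_t-\omega'_t|\big].\tag{2.2}$$
The first term in (2.1) is omitted when $t_0=-\infty$. The *reference kernel* $a_t$ is the mean number of edges between two vertices with the given histories, and $x_t$ is the normalised discordant degree.

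**Lemma 2.1.** *Let $\beta\ge1$. For every environment and every $\omega\in\Omega$, equations (2.1)–(2.2) have a unique bounded solution $x(\omega)$. It is nonnegative and adapted.*

We call the environment a *flow* if $\xi'=x(\omega')$ almost surely, and if $a_t(\omega,\omega')$ has mean $\rho$ for all $t$ when $\omega$ is an independent copy of $\omega'$. A flow is specified by the law $\mu$ of the path and the functional $x$.

### 2.3 Uniqueness

**Theorem 2.2.** *There is a $\beta_0=\beta_0(\varepsilon,\rho)$ such that, for $\beta\ge\beta_0$, either rewiring rule and every $p\in[\varepsilon,1-\varepsilon]$, there is exactly one flow $(\mu_p,x)$ on $(-\infty,0]$ with density $p$. This flow is stationary.*

A *coloured kernel* is a probability space equipped with an integrable symmetric function of two points and a $\{0,1\}$-valued colouring. The cut norm of a kernel is $\|W\|_\square=\sup_{S,S'}|\int_{S\times S'}W|$. The distance $\delta_\square$ between two coloured kernels is the infimum, over couplings of the two spaces, of the probability that the colours differ plus the cut norm of the difference of the kernels.

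The *quasi-stationary state* $\mathcal W_p$ is the space $(\Omega,\mu_p)$ with kernel $a_0$ and colouring $\omega_0$. The *arch* is
$$D(p)=\iint a_0(\omega,\omega')\,\omega_0(1-\omega'_0)\,\mu_p(\mathrm d\omega)\,\mu_p(\mathrm d\omega').$$

## 3. The graph-valued process

Section 3.1 defines the process. Sections 3.2 and 3.3 state (A) and (B), respectively.

### 3.1 The model

The state consists of opinions $\sigma_i(t)$, $i\in[n]$, and a loopless multigraph with multiplicities $A_{ij}(t)$. Each endpoint $i$ of each discordant edge acts at rate $1$, as follows.

- With probability $\beta/n$, vertex $i$ changes its opinion.
- Otherwise, the other end of the edge is moved to a uniformly chosen vertex $j\ne i$. Under rewire-to-same, $j$ is chosen among the vertices with $\sigma_j=\sigma_i$.

The jump chain of this process is the Markov chain of [5]. One unit of time corresponds to order $n^2$ updates.

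Let $p_n(t)$ be the fraction of vertices with opinion $1$, and let $D_n(t)$ be the number of discordant edges divided by $n^2$. Let $\mathcal G_n(t)$ be the coloured kernel $(A(t),\sigma(t))$ on $[n]$ with the uniform measure. Put
$$\tau_n=\inf\{t:\ p_n(t)\notin(\varepsilon,1-\varepsilon)\}.$$

**Assumption 3.1.** The initial graph is the Erdős–Rényi graph $G(n,\rho)$. The initial opinions are independent of it, and $p_n(0)\to p_0\in(\varepsilon,1-\varepsilon)$ in probability. $\diamondsuit$

The setting of [5] is $\rho=p_0=\frac12$.

### 3.2 Quasi-stationarity

**Theorem 3.2.** *Let $\beta\ge\beta_0$ be fixed. The maps $p\mapsto\mathcal W_p$ and $p\mapsto D(p)$ are continuous. Subject to Assumption 3.1, for every sequence $T_n\to\infty$,*
$$\sup_{T_n\le t<\tau_n}\Big\{\delta_\square\big(\mathcal G_n(t),\mathcal W_{p_n(t)}\big)+\big|D_n(t)-D(p_n(t))\big|\Big\}\to0\quad\text{in probability}.$$

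### 3.3 Stochastic process convergence

**Theorem 3.3.** *Let $\beta\ge\beta_0$ be fixed. Subject to Assumption 3.1, $(p_n(nt\wedge\tau_n))_{t\ge0}$ converges in distribution to the solution of*
$$\mathrm dP_t=\sqrt{2\beta D(P_t)}\,\mathrm dB_t,\qquad P_0=p_0,$$
*stopped when it leaves $(\varepsilon,1-\varepsilon)$. Jointly with this, $\tau_n/n$ converges to the exit time.*

The two theorems separate two time scales. Relaxation takes a time of order $1$, during which $p_n$ does not move. Over times of order $n$, the whole coloured graph is determined, up to a vanishing error, by the single random coordinate $p_n$.

## 4. Application: the shape of the arch

### 4.1 Expansion

Put $h=1/(\beta\rho)$. We write $\tilde O(h^k)$ for a quantity bounded by $Ch^k\log^C(1/h)$, with $C$ depending only on $\varepsilon$ and $\rho$.

**Theorem 4.1.** *Uniformly in $p\in[\varepsilon,1-\varepsilon]$, with $v=p(1-p)$, the following hold as $\beta\to\infty$.*

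- *(i) For rewire-to-random,*
$$D(p)/\rho=(1-h)\,v+2h\,v^2+\tilde O(h^{3/2}).$$
- *(ii) For rewire-to-same,*
$$D(p)/\rho=\big(1-h-h^2-\tfrac52h^3\big)v+h^3v^2+\tilde O(h^{7/2}).$$

**Corollary 4.2.** *Let $I\subset[\varepsilon,1-\varepsilon]$ be an interval of positive length. For either rule and all sufficiently large $\beta$, the arch does not agree on $I$ with any quadratic polynomial.*

The main terms in (i) vanish at $\beta\rho=p^2+(1-p)^2$, which is the threshold predicted by the pair approximation [4]. In (ii) the arch is parabolic through second order, which may explain why parabolas fit the simulations so well.

### 4.2 Scope

The conjectures in [7] were formulated for sparse graphs and for the whole slow phase. Our results concern the dense model with $\beta\ge\beta_0(\varepsilon,\rho)$. They do not locate the phase transition or describe the ends of the arch. For rewire-to-random, $\beta_0$ has to depend on $\varepsilon$: by [5, Theorem 2], for fixed $\beta$ the process stops while both opinions still have positive density.

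## 5. Proofs

Sections 5.1, 5.2 and 5.3 deal with Sections 2, 3 and 4, respectively. Unless stated otherwise, $c,C>0$ depend only on $\varepsilon$ and $\rho$, and $\beta$ is large. A prime marks a quantity evaluated at $\omega'$. We put $\zeta=\beta^{-1}\log^2\beta$.

### 5.1 Proofs of the results in Section 2

#### 5.1.1 The linear equation

Suppose that $\omega'$ flips with an intensity in $[\beta c_0,\beta C_0]$. The conditional probability $m_t$ that $\omega'_t=\alpha$, given the past at time $s$, satisfies $\dot m\ge\beta c_0(1-m)-\beta C_0m$. Hence
$$m_t\ge c\qquad\text{for }t-s\ge1/(2\beta).\tag{5.1}$$
In each unit of time, $\omega'$ therefore disagrees with any given path $\omega$ for a conditional mean time of at least $c/2$. Since $\mathrm e^{-2y}\le1-y/2$ on $[0,1]$, iteration gives
$$\mathbb E'\big[R_{s,t}(\omega,\omega')\mid\text{past at time }s\big]\le C\mathrm e^{-c(t-s)}.\tag{5.2}$$

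*Proof of Lemma 2.1.* The equation reads $x_t=g_t+\int_{t_0}^tK_{s,t}x_s\,\mathrm ds$, where $0\le g\le C$ and
$$K_{s,t}=\mathbb E'\big[R_{s,t}\,w(\omega_s,\omega'_s)\,|\omega_t-\omega'_t|\big]\le C\mathrm e^{-c(t-s)}.$$
Because $2K_{s,t}=-\partial_t\mathbb E'[R_{s,t}w(\omega_s,\omega'_s)]$, we have $\int_s^0K_{s,t}\,\mathrm dt\le\frac12$. Hence $\int_s^0\mathrm e^{c'(t-s)}K_{s,t}\,\mathrm dt\le\frac34$ for some small $c'>0$. The $m$-th iterate of $K$ is then at most $C(\frac34)^m\mathrm e^{-c'(t-s)}$, and the Neumann series gives the claim. $\square$

The same series shows that any bounded solution of $y_t=g_t+\int_r^tK_{s,t}y_s\,\mathrm ds$ satisfies
$$|y_t|\le|g_t|+C\int_r^t\mathrm e^{-c(t-s)}|g_s|\,\mathrm ds.\tag{5.3}$$
In particular, $x\le C$. By (5.2) and Minkowski's inequality, each moment of $a_t(\omega,\cdot)$ is bounded uniformly in $t$, $\omega$ and $\beta$.

Define the degree, the bias of the neighbourhood and the centred kernel by
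$$d_t(\omega)=\mathbb E'[a_t],\qquad z_t(\omega)=\mathbb E'[a_t\eta'_t],\qquad f_t(\omega,\omega')=a_t(\omega,\omega')-d_t(\omega).$$
Suppose that $\omega=\hat\omega$ on $[t-T,t]$. By (5.2), the times before $t-T$ contribute $O(\mathrm e^{-c(s-t+T)})$ to (2.2) at time $s$. Applying (5.3) to $x(\omega)-x(\hat\omega)$, and then using (2.1), we get
$$|x_t(\omega)-x_t(\hat\omega)|+|d_t(\omega)-d_t(\hat\omega)|+|z_t(\omega)-z_t(\hat\omega)|\le C\mathrm e^{-4\kappa T}\tag{5.4}$$
for some $\kappa=\kappa(\varepsilon,\rho)>0$.

For a flow, $a$ is symmetric, so $D_t:=\mathbb E[\omega_tx_t]=\mathbb E[(1-\omega_t)x_t]$ and $\mathbb E[\eta_td_t]=\mathbb E[z_t]$. Direct computation gives, for every path,
$$\dot a=-2a|\omega-\omega'|+w\,(x+x'),\qquad \dot d=-x+\gamma D_t,\tag{5.5}$$
$$x=qd+(1-2\omega)z,\qquad D_t=\rho v+\mathbb E[(\theta-\eta_t)z_t].\tag{5.6}$$
The drift of $\eta$ is
$$\beta(1-2\omega)x=\beta\,\mathbb E'[a\,(\omega'-\omega)]=\beta(z-d\eta).\tag{5.7}$$

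#### 5.1.2 A priori bounds

The next lemma shows that the bounds $c_0$ and $C_0$ improve themselves.

**Lemma 5.1.** *There is an $\ell\le C\beta^{-1}\log\beta$ such that every flow satisfies:*

- *(i) $|\mathbb E[\eta_t\mid\mathcal F_{t-\ell}]|\le C\zeta$ almost surely, whenever $t-\ell\in J$.*
- *(ii) For all $t$ and all paths, $|z_t|+|D_t-\rho v|\le C\zeta$, and $x_t,d_t\in[\frac32c_0,\frac52]$.*

*Proof.* **Step 1: any two rows of $a_s$ overlap.** We claim that $\mu(a_s(\omega,\cdot)\ge c)\ge\frac34$ for every $\omega$. If $s-t_0\le2$, then the first term in (2.1) suffices. Otherwise,
$$a_s\ge c_0\mathrm e^{-2}\int_{s-1}^s\mathbf 1\{\omega_r=\omega'_r\}\,\mathrm dr.$$
By (5.1), the conditional mean of the integrand given $\mathcal F_{r-1/\beta}$ is at least $c$. After these means are subtracted, the integrands at times more than $1/\beta$ apart are uncorrelated. Their integral thus has second moment $O(1/\beta)$, and the claim follows from Chebyshev's inequality.

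Consider the jump process on $(\Omega,\mathcal F_s,\mu)$ with generator
$$\mathcal L\phi(\omega)=\mathbb E'[a_s(\omega,\omega')(\phi(\omega')-\phi(\omega))].$$
It preserves $\mu$, and by the claim two copies can be made to coalesce at rate $c$. Hence $\|\mathrm e^{k\mathcal L}\phi-\mathbb E\phi\|_\infty\le\mathrm e^{-ck}$ for $0\le\phi\le1$.

**Step 2: freezing the kernel.** Let $s=t-\ell$ and $m_r=\mathbb E[\omega_r\mid\mathcal F_s]$. By (5.5), $\mathbb E'|a_r-a_s|\le C\ell$ for $r\in[s,t]$. Replacing $a_r$ by $a_s$ in (5.7) and conditioning, we get $\dot m=\beta\mathcal Lm+O(\beta\ell)$. Therefore
$$m_t=\mathrm e^{\beta\ell\mathcal L}\omega_s+O(\beta\ell^2)=p+O(\mathrm e^{-c\beta\ell}+\beta\ell^2).$$
The choice $\ell=(c\beta)^{-1}\log\beta$ gives (i).

**Step 3: consequences.** By (i), $z_t=\mathbb E'[a_{t-\ell}\eta'_t]+O(\ell)=O(\zeta)$. If $t<t_0+\ell$, use $a_{t_0}=\rho$ instead. Now (5.5)–(5.6) give $D_t=\rho v+O(\zeta)$ and
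$$\dot d=-q\,(d-\rho v\gamma/q)+O(\zeta).\tag{5.8}$$
Here $q\ge\varepsilon$, and $v\gamma/q$ equals $2(1-q)$ or $1$, according to the rule. Since $d$ is bounded, and starts from $\rho$ if $t_0$ is finite, it stays within $C\zeta$ of $[2\varepsilon\rho,2\rho]$. Together with (5.6), this gives (ii). $\square$

For the rest of Section 5.1 we take $t_0=-\infty$. By (i), every adapted and absolutely continuous process $\phi$ satisfies
$$|\mathbb E[\phi_t\eta_t]|\le C\zeta\sup_s\mathbb E|\phi_s|+\ell\sup_s\mathbb E|\dot\phi_s|.\tag{5.9}$$
Any past $\omega|_{(-\infty,r]}$ can be *continued* by letting it flip with intensity $\beta x$. Under $\mu$, this is the conditional law of the future. Put $u=d-\rho$.

**Lemma 5.2.** *The continuation of any past from time $r$ satisfies $\mathbb E[u_{r+T}^2]\le C/\beta+C\mathrm e^{-cT}$. Moreover, $\mathbb E'[f_t(\omega,\cdot)^2]\le C\zeta$ for all $t$ and $\omega$.*

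*Proof.* Write $\gamma=2+\gamma_1\eta$. Then (5.8) becomes $\dot u=-2vu+\eta\,G(d)+O(\zeta)$, with $G(d)=\gamma_1\rho v-\theta d$. Let
$$V=u^2+\frac{2u\,G(d)\,\eta}{\beta d}.$$
By (5.7), the terms $\pm2uG\eta$ cancel in the drift of $V$. This drift is therefore
$$-4vu^2+O(\zeta|u|+1/\beta)\le-2vV+C/\beta.$$
The first claim follows. In particular, $\mathbb E[u_t^2]\le C/\beta$ under $\mu$.

Next, $|\omega-\omega'|=q+(1-2\omega)\eta'$ and $x'=\rho q'+O(|u'|+\zeta)$. So (5.5) gives
$$\dot a=-2f\big(q+(1-2\omega)\eta'\big)+B_0+B_1\eta'+O(|u'|+\zeta),$$
where $B_0,B_1$ are bounded and do not depend on $\omega'$. We have $\mathbb E'[f]=0$ and $\mathbb E'[f\eta']=z$, and $\mathbb E'[f^2\eta']=O(\zeta)$ by (5.9). Hence
$$\partial_t\mathbb E'[f^2]=2\mathbb E'[f\dot a]\le-2\varepsilon\,\mathbb E'[f^2]+C\zeta.$$
Since $\mathbb E'[f^2]$ is bounded, the second claim follows. $\square$

#### 5.1.3 Comparison of two flows

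Let $(\mu,x)$ and $(\tilde\mu,\tilde x)$ be flows with the same density. Write $\Delta$ for the difference between corresponding quantities, and $\|\cdot\|$ for the supremum over times and paths. Put
$$\delta=\|\Delta d\|+\|\Delta z\|,\qquad L=\sqrt{\beta\log\beta},$$
so that $\|\Delta x\|\le\delta$. For a function $\psi$ of the path up to time $t$, let $[\psi]$ be the smallest $M$ such that $|\psi|\le M$, and $|\psi(\omega)-\psi(\hat\omega)|\le M\mathrm e^{-\kappa T}$ whenever $\omega=\hat\omega$ on $[t-T,t]$. By (5.4) and Lemma 5.1,
$$[x_t]+[d_t]\le C,\qquad[z_t]\le C\zeta^{3/4}.\tag{5.10}$$

**Lemma 5.3.** *For every $\omega$, $t$ and $\psi$,*
$$|\mathbb E\psi-\tilde{\mathbb E}\psi|+\big|\mathbb E'[a_t(\omega,\cdot)\psi]-\tilde{\mathbb E}'[\tilde a_t(\omega,\cdot)\psi]\big|\le CL\delta\,[\psi].$$

*Proof.* Consider two flip processes with the same initial value and intensities $\beta y,\beta\hat y\in[\beta c_0,\beta C_0]$. Their relative entropy $H$ is at most $C\beta\,\mathbb E\int(y-\hat y)^2$. We use three standard bounds: the total variation distance is at most $\sqrt H$, it is also at most $1-\frac12\mathrm e^{-H}$, and the Hellinger distance is at most $\sqrt H$.

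**Step 1: coupling two pasts.** Let $T_1=C_1\log\beta$, with $C_1$ a large constant. Continue two arbitrary pasts independently for a time $T_1$, both with the functional $x$. By (5.1) and Lemma 5.2, with probability at least $c$ both then have opinion $1$ and $|u|\le C\beta^{-1/2}$.

Along any common further continuation, (5.6) and (5.8) show that the two values of $x$ after a time $t$ differ by at most $C\beta^{-1/2}\mathrm e^{-\varepsilon t}+C\zeta$. Over a second period of length $T_1$, the relative entropy is thus at most $C+C\beta\zeta^2T_1\le C$. Hence the continuations can be coupled to agree throughout the second period with probability at least $c$.

**Step 2: contraction.** For two pasts that agree during exactly the last $T$ units of time, put $\Gamma=\min\{1,\beta\mathrm e^{-\kappa T}\}$. Choose $C_1$ so that $\beta\mathrm e^{-\kappa T_1}\le\frac14$, and continue both pasts over a block of length $2T_1$.

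- If $\Gamma=1$, then by Step 1 the new value of $\Gamma$ has mean at most $1-c$.
- If $\Gamma<1$, then by (5.4) the two continuations are within total variation distance $C\sqrt\beta\,\mathrm e^{-\kappa T}\le\Gamma/4$, over any horizon. Under a maximal coupling, the new value of $\Gamma$ has mean at most $\Gamma/2$.

So conditional expectation across one block multiplies Lipschitz constants with respect to $\Gamma$ by at most $1-c$.

**Step 3: telescoping.** Let $s\le t$. Let $\phi$ be a function of the path up to time $t$ such that $|\phi|\le R_{s,t}(\omega,\cdot)$, and such that $\phi$ changes by at most $\mathrm e^{-\kappa T}$ when the path is altered before time $s-T$. We claim that
$$|\mathbb E\phi-\tilde{\mathbb E}\phi|\le CL\delta\,\mathrm e^{-c(t-s)}.\tag{5.11}$$
Put $s_j=(s+2jT_1)\wedge t$ for $j\in\mathbb Z$. Let $\phi_j$ be the expectation of $\phi$ when the past at time $s_j$ is continued with $x$. By the total variation bound in Step 2, $\phi_0$ is $C$-Lipschitz with respect to $\Gamma$. Hence the oscillation of $\phi_j$ is at most $C(1-c)^{|j|}$ for $j\le0$. Consequently $\tilde{\mathbb E}\phi_j\to\mathbb E\phi$ as $j\to-\infty$, while $\tilde{\mathbb E}\phi_j=\tilde{\mathbb E}\phi$ for large $j$.

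The difference $\tilde{\mathbb E}\phi_{j+1}-\tilde{\mathbb E}\phi_j$ arises from using $\tilde x$ instead of $x$ on one block. The Hellinger distance between these two continuations is at most $CL\delta$. By the Cauchy–Schwarz inequality, the difference is at most $CL\delta$ times the larger of the two $L^2$-norms of $\phi_{j+1}$, and any constant may first be subtracted from $\phi_{j+1}$. These norms are at most $C\mathrm e^{-c(t-s)}$, because (5.2) also holds for the hybrid laws. For $j<0$ we may use the oscillation bound instead. Summation over $j$ gives $CL\delta(1+t-s)\mathrm e^{-c(t-s)}$, which proves (5.11).

The case $s=t$ bounds $\mathbb E\psi-\tilde{\mathbb E}\psi$. For the other term, replace $x$ by $\tilde x$ in (2.1), at a cost of $C\delta[\psi]$. Then apply (5.11) to the integrand for each $s$, and integrate. $\square$

*Proof of uniqueness in Theorem 2.2.* Fix $\omega$. Let $r'=1-d'/C_0$, which lies in $[0,1-c]$, and put
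$$y_k(t)=\mathbb E'[f_t\,(r'_t)^k\,\eta'_t],\qquad k\ge0.$$
Then $y_0=z(\omega)$ and $\|y_k\|\to0$. By (5.7),
$$\dot y_k=-\beta C_0(y_k-y_{k+1})+\beta P_k+Q_k,$$
where
$$P_k=\mathbb E'[f(r')^kz'],\qquad Q_k=\mathbb E'\big[\partial_t(f(r')^k)\,\eta'\big].$$
Since $\Delta y_k$ is bounded on $(-\infty,0]$, it follows that
$$\|\Delta y_k\|\le\|\Delta y_{k+1}\|+\frac{\|\Delta P_k\|}{C_0}+\frac{\|\Delta Q_k\|}{\beta C_0}.\tag{5.12}$$

Put $M_k=C(k+1)^2(1-c)^k$. To bound $\Delta P_k$, make three replacements.

- Replacing $z'$ by $\tilde z'$ costs $M_k\zeta^{1/2}\delta$, by Lemma 5.2.
- Replacing $r'$ by $\tilde r'$ costs $M_k\zeta\delta$.
- Replacing $(\mu,f)$ by $(\tilde\mu,\tilde f)$ costs $M_k\zeta^{3/4}L\delta$, by Lemma 5.3 and (5.10).

By (5.5), $Q_k=\mathbb E'[a\psi_1+\psi_2]$, where $[\psi_i]\le M_k$ and $|\Delta\psi_i|\le M_k(\delta+\|\Delta D\|)$. Lemma 5.3 gives $\|\Delta D\|\le CL\delta$, and then $\|\Delta Q_k\|\le M_kL\delta$. Summing (5.12) over $k$, we obtain
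$$\|\Delta z\|\le C\big(\zeta^{1/2}+\zeta^{3/4}L+L/\beta\big)\delta\le C\beta^{-1/5}\delta.$$
The formula for $D_t$ in (5.6), together with Lemma 5.3 and (5.10), now gives the better bound $\|\Delta D\|\le C\beta^{-1/5}\delta$. Finally,
$$\partial_t\Delta d=-q\,\Delta d+O(\|\Delta z\|+\|\Delta D\|),$$
so that $\|\Delta d\|\le C\beta^{-1/5}\delta$.

Thus $\delta\le C\beta^{-1/5}\delta$, and $\delta=0$ for large $\beta$. Lemma 5.3, applied to cylinder functions, gives $\mu=\tilde\mu$. A flow restricted to $(-\infty,-T]$ and shifted by $T$ is again a flow, so uniqueness implies stationarity. Existence is proved in Section 5.2.3. $\square$

### 5.2 Proofs of the results in Section 3

Fix $\beta\ge\beta_0$. The estimates in this section are uniform over initial opinions with $p_n(0)\in[\varepsilon,1-\varepsilon]$. Put
$$Y_i^\alpha(t)=\frac1n\sum_jA_{ij}(t)\mathbf 1\{\sigma_j(t)=\alpha\},\qquad X_i=Y_i^{1-\sigma_i}.$$
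Vertex $i$ flips at rate $\beta X_i$. Let $\tau^*$ be the minimum of $\tau_n$, of $n^2$, and of the first time at which $X_i\notin[c_0,C_0]$ or $Y_i^0+Y_i^1>C_0$ for some $i$.

We say that an estimate holds *on all windows* if, for each fixed $T$, with probability tending to $1$, it holds uniformly over integers $s\ge0$ and times $s\le t\le(s+T)\wedge\tau^*$.

#### 5.2.1 Vertex-level estimates

**Lemma 5.4.** *The following hold on all windows.*

- *(i) $p_n(t)-p_n(s)=o(1)$.*
- *(ii) Let $N_i(t)=\sigma_i(t)-\beta\int_0^t(1-2\sigma_i)X_i$. Fix $r\ge0$, and let $g_i$ be a fixed bounded function of $(\sigma_i,Y_i^0,Y_i^1)$ on $[s,s+r]$. Then $n^{-1}\sum_ig_i\,(N_i(t)-N_i(s+r))=o(1)$ for $t\ge s+r$.*
- *(iii) The flip times are subsets of independent Poisson processes of rate $\beta C_0$, whose empirical law on $[s,s+T]$ is within $o(1)$ of the Poisson law.*
- *(iv) $\max_in^{-1}\sum_jA_{ij}(s)R_{s,t}(\sigma_i,\sigma_j)\le C\mathrm e^{-c(t-s)}+o(1)$.*

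*Proof.* Flips in the two directions occur at the same total rate, so $p_n$ is a martingale. The martingales in (i) and (ii) have jumps and predictable variation $O(1/n)$. By Freedman's inequality, they exceed $n^{-1/4}$ with probability $\exp(-\Omega(n^{1/2}))$, which allows a union bound over $s\le n^2$. Part (iii) follows from thinning and Hoeffding's inequality.

For (iv) we first bound the multiplicities. Before $\tau^*$, each pair of vertices receives edges at a bounded rate. In each unit of time, a given edge moves (or $\tau^*$ occurs) with conditional probability bounded away from $0$, since the flip rates of its ends lie in $[\beta c_0,\beta C_0]$. Hence, with probability tending to $1$, no edge stays in place for a time $n^{1/4}$, and no pair receives more than $n^{1/3}$ edges in a time interval of that length. In particular, $A_{ij}\le n^{1/2}$ up to $\tau^*$.

Fix $i$ and an integer $k\ge s$. The weights $\lambda_j=n^{-1}A_{ij}(s)R_{s,k}(\sigma_i,\sigma_j)$ are known at time $k$. They are at most $n^{-1/2}$, and their sum $\Lambda_k$ is bounded. For $\alpha\in\{0,1\}$, the process $m(t)=\sum_j\lambda_j\mathbf 1\{\sigma_j(t)=\alpha\}$ has drift at least $\beta c_0(\Lambda_k-m)-\beta C_0m$. By Freedman's inequality, its martingale part stays below $n^{-1/8}$ on $[k,k+1]$, except with probability $\exp(-\Omega(n^{1/4}))$.

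So $m\ge c\Lambda_k-o(1)$ on $[k+\frac12,k+1]$, for both values of $\alpha$. Whatever the path of $i$ is, it follows that
$$\sum_j\lambda_j\int_k^{k+1}|\sigma_i-\sigma_j|\ge\tfrac c2\Lambda_k-o(1).$$
Hence $\Lambda_{k+1}\le(1-\frac c4)\Lambda_k+o(1)$. A union bound and iteration give (iv). $\square$

#### 5.2.2 The mimicking process

With $w$ evaluated at the density $p_n(s)$, define
$$a^s_{ij}(t)=\mathbf 1\{s=0\}\rho R_{0,t}(\sigma_i,\sigma_j)+\int_s^tR_{r,t}(\sigma_i,\sigma_j)\,w(\sigma_i(r),\sigma_j(r))\big(X_i(r)+X_j(r)\big)\mathrm dr.$$

**Lemma 5.5.** *On all windows,*
$$\|A(t)-a^s(t)\|_\square+\max_{i,\alpha}\Big|Y_i^\alpha(t)-\frac1n\sum_ja^s_{ij}(t)\mathbf 1\{\sigma_j(t)=\alpha\}\Big|\le C\,\mathbf 1\{s>0\}\,\mathrm e^{-c(t-s)}+o(1).$$

*Proof.* In Steps 1–3, constants may also depend on $\beta$ and $T$. Condition on the state at time $s$, on the event $s\le\tau^*$. If $s=0$, condition on the opinions only, and regard the $\binom n2$ potential edges as independently present or absent. Suspend rewiring whenever $p_n\notin[\varepsilon/2,1-\varepsilon/2]$, which changes nothing before $\tau^*$.

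**Step 1: construction.** If the opinion paths are prescribed, then the edges move as independent time-inhomogeneous Markov chains. Let $b_{ij}(t)$, $y_i^\alpha(t)$ and $y_i(t)$ be the resulting means of $A_{ij}(t)$, $Y^\alpha_i(t)$ and $X_i(t)$. These are adapted functions of the opinion paths. While rewiring is active,
$$\dot b_{ij}=(1-\beta/n)\big[-2b_{ij}|\sigma_i-\sigma_j|+w^n_{ij}(y_i+y_j)\big],\tag{5.13}$$
where $w_{ij}^n/n$ is the probability that $i$ chooses $j$. Each edge is moved onto a given vertex at rate $O(1/n)$, so $y_i^\alpha\le C$.

Let $\pi$ be the projection of $\mathbb R$ onto $[c_0,C_0]$. Let $\mathbf P$ be the law of the process on $[s,s+T]$ with flip rates $\beta\pi(X_i)$. It agrees with the true process up to $\tau^*$. Let $\mathbf Q$ be the law of the *mimicking process*, which has flip rates $\beta\pi(y_i)$. Under $\mathbf Q$ the opinions are autonomous, so the edges are conditionally independent given the opinion paths.

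**Step 2: concentration under $\mathbf Q$.** Let
$$E_1=\Big\{\sup_t\|A-b\|_\square>Cn^{-1/4}\Big\},\qquad E_2=\Big\{\sup_{t,i,\alpha}|Y_i^\alpha-y_i^\alpha|>Cn^{-1/10}\Big\}.$$
Then
$$\mathbf Q(E_1)\le\mathrm e^{-cn^{3/2}},\qquad\mathbf Q(E_2)\le\mathrm e^{-cn^{4/5}}.\tag{5.14}$$
At a fixed time, given the opinion paths, the first bound follows from Hoeffding's inequality and a union bound over $4^n$ pairs of sets. The second follows from Bernstein's inequality.

Apply these bounds on a grid of mesh $n^{-2}$ to which the flip times are added. There are at most $n^2$ flips, except with probability $\mathrm e^{-n^2}$. Between consecutive grid points the opinions are constant, and the number of rewirings is dominated by a Poisson$(1)$ variable. This gives (5.14).

**Step 3: change of measure.** Let $Z=\mathrm d\mathbf P/\mathrm d\mathbf Q$, and put $\Xi=\int_s^{s+T}\sum_i|\pi(X_i)-\pi(y_i)|$. Girsanov's formula for point processes gives $Z^4\le Z_4\,\mathrm e^{C\Xi}$. Here $Z_4$ is the mean-one likelihood ratio in which each ratio of rates is raised to the fourth power.

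We always have $\Xi\le Cn$. Since $\sum_i|Y_i^\alpha-y_i^\alpha|\le2n\|A-b\|_\square$, we have $\Xi\le Cn^{3/4}$ outside $E_1$. By the Cauchy–Schwarz inequality and (5.14),
$$\mathbb E_{\mathbf Q}[Z^2]\le\big(\mathrm e^{Cn^{3/4}}+\mathrm e^{Cn}\mathbf Q(E_1)\big)^{1/2}\le\mathrm e^{Cn^{3/4}}.$$
A second application gives $\mathbf P(E_1\cup E_2)\le\mathrm e^{-cn^{4/5}}$, which allows a union bound over $s$.

**Step 4: conclusion.** Outside $E_2$ we may replace $y$ by $X$ in (5.13). By Lemma 5.4(i), we may replace $w^n$ by $w$. Solving the equation gives $b_{ij}(t)=a^s_{ij}(t)+o(1)$ if $s=0$, and
$$b_{ij}(t)=a^s_{ij}(t)+(1+o(1))A_{ij}(s)R_{s,t}(\sigma_i,\sigma_j)+o(1)$$
if $s>0$. Lemma 5.4(iv) completes the proof. $\square$

#### 5.2.3 Passage to the limit

Call a sequence of realisations *good* if it satisfies Lemmas 5.4 and 5.5 for all integer $T$ and rational $r$. In Lemma 5.4(ii) we use a countable determining family of continuous functions of finitely many coordinates at rational times. By a diagonal argument, there are events of probability tending to $1$ such that every sequence of realisations taken from them is good.

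**Lemma 5.6.** *Take a good sequence and times $t_n\le\tau^*$, and shift time by $t_n$. Along a subsequence, the empirical law of the opinion paths converges to a flow on $[t_0,0]$, where $t_0=-\lim t_n$. Moreover,*
$$\max_i\big\{|X_i(t_n)-x_0(\sigma_i)|+|Y^0_i(t_n)+Y_i^1(t_n)-d_0(\sigma_i)|\big\}\to0,\tag{5.15}$$
*$\mathcal G_n(t_n)$ converges in $\delta_\square$ to $(\Omega,\mu,a_0,\omega_0)$, and $D_n(t_n)\to D_0$.*

*Proof.* By Lemma 5.4(iii), the empirical laws of the opinion paths are tight in the Skorokhod topology. Also, the fraction of vertices that flip in an interval of length $r$ is at most $\beta C_0r+o(1)$. The kernel $a^s$ is bounded and Lipschitz in time on each window. So Lemma 5.5, with $t-s$ large or $s=0$, shows that the $Y_i^\alpha$ are asymptotically equicontinuous, uniformly in $i$.

Pass to a subsequence along which $t_n$, its fractional part, $p_n(t_n)$ and the empirical law of $(\sigma_i,Y_i^0,Y_i^1)$ all converge. Call the limiting process $(\omega',Y^0,Y^1)$, and put $\xi'=Y^{1-\omega'}$. It has no fixed discontinuities. By Lemma 5.4(i)–(ii), $(\omega',\xi')$ is an environment.

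By the Skorokhod representation theorem, we can couple a uniform vertex $j$ with this limit so that $\mathbb P(\sigma_j(t_n+t)\ne\omega'_t)$ and $\mathbb E|X_j(t_n+t)-\xi'_t|$ tend to $0$, locally uniformly in $t$. The function $R_{s,t}(\omega,\cdot)$ is Lipschitz for the $L^1$-distance, uniformly in $\omega$. Hence the average over $j$ in Lemma 5.5 can be replaced by $\mathbb E'$, uniformly in $i$ and $t$.

It follows that $X_i(t_n+\cdot)$ solves (2.1)–(2.2) for the path $\sigma_i$ up to an error $o(1)+O(\mathrm e^{-c(t-s)})$, where $s$ is the start of the window. The second error term is absent if the window starts at the initial time. Apply (5.3), and let first $n\to\infty$ and then $s\to t_0$. This gives (5.15) for $X_i$, and Lemma 5.5 then gives it for the degree.

Passing to the limit in the same equation for a uniform vertex, we see that $\xi'$ is almost surely a bounded solution of (2.1)–(2.2) for the path $\omega'$. So $\xi'=x(\omega')$ by Lemma 2.1. The mean of $a_t$ is $\rho$, because the number of edges is conserved. The limit is therefore a flow.

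Finally, under the coupling, $a^s(t_n)$ converges in $L^1$ to the part of (2.1) that belongs to the window. The remaining part is exponentially small in the length of the window, by (5.2). Lemma 5.5 now gives the last two claims. $\square$

*Proof of Theorem 3.2 and of existence in Theorem 2.2.* Suppose that $\tau^*<\tau_n\wedge n^2$ along a good sequence. Apply Lemma 5.6 with $t_n=\tau^*$. By (5.15) and Lemma 5.1(ii), every $X_i$ and every normalised degree at time $\tau^*$ lies strictly between $c_0$ and $C_0$ for large $n$. This contradicts the definition of $\tau^*$.

Before $\tau^*$, the process $np_n$ is a simple symmetric random walk with jump rate $2\beta nD_n\ge2\beta\varepsilon c_0n$. Hence $\tau^*/n$ is tight, and so $\tau^*=\tau_n$ with probability tending to $1$.

For existence, let $p_n(0)\to p$ at distance at least $n^{-1/4}$ from $\{\varepsilon,1-\varepsilon\}$, and take $t_n=\log n$. With probability tending to $1$, $t_n<\tau_n$ and $p_n(t_n)$ is close to $p$. Lemma 5.6 produces a flow on $(-\infty,0]$ with density $p$.

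Combining Lemma 5.6 with uniqueness, we find that along every good sequence,
$$t_n\le\tau^*,\quad t_n\to\infty,\quad p_n(t_n)\to p\quad\Longrightarrow\quad\mathcal G_n(t_n)\to\mathcal W_p,\quad D_n(t_n)\to D(p).\tag{5.16}$$
Let $p_k\to p$. For each $k$, choose a realisation and a time that approximate $p_k$, $\mathcal W_{p_k}$ and $D(p_k)$ to within $1/k$. We can do this in such a way that the resulting sequence is good and the times diverge. Then (5.16) shows that $\mathcal W_{p_k}\to\mathcal W_p$ and $D(p_k)\to D(p)$, which is the asserted continuity.

If the uniform convergence in Theorem 3.2 failed, then there would be a good sequence and times $t_n\in[T_n,\tau^*]$ at which the error stays bounded away from $0$. Along a subsequence with $p_n(t_n)\to p$, this contradicts (5.16) and continuity. $\square$

*Proof of Theorem 3.3.* For a rate-one simple symmetric random walk $\mathsf S$, we can write
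$$p_n(nt)=p_n(0)+n^{-1}\,\mathsf S\Big(2\beta n^2\int_0^tD_n(nr)\,\mathrm dr\Big).$$
By Donsker's theorem, $n^{-1}\mathsf S(n^2\,\cdot)$ converges to a Brownian motion $B$, jointly with the relevant exit time. With high probability, $D_n$ is bounded above and away from $0$ before $\tau_n$. By Theorem 3.2 with $T_n=\log n$, the inverse of the clock therefore converges uniformly, up to the exit time, to
$$s\mapsto\int_0^s\frac{\mathrm dr}{2\beta D(p_0+B_r)}.$$
This is the time change that constructs the stated diffusion from $B$. $\square$

### 5.3 Proofs of the results in Section 4

Divide $a$ by $\rho$, and measure time in units of $h$. Then $\rho=1$, the flip rate is $x$, and the right-hand sides in (5.5) are multiplied by $h$. Write $\langle\cdot\rangle$ for expectation under $\mu_p$, and put
$$g=z-u\eta,\qquad\chi=D/v,\qquad S=\langle\eta z\rangle.$$
The drift of $\eta$ is $-\eta+g$. We have $\langle u\rangle=\langle g\rangle=0$ and $\langle u\eta\rangle=\langle z\rangle$, while (5.6) reads
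$$v(\chi-1)=\theta\langle z\rangle-S.\tag{5.17}$$
Differentiation of $z=\mathbb E'[a\eta']$ gives
$$\dot z=-z+U+hB,\qquad U=\mathbb E'[fg'],\qquad B=h^{-1}\mathbb E'[\dot a\eta'].\tag{5.18}$$
By the symmetry of $a$, $\langle U\rangle=\langle ug\rangle$ and $\langle\eta U\rangle=\langle zg\rangle$. By stationarity, $z$ and $\eta z$ have mean drift zero, so that
$$\langle z\rangle=\langle U\rangle+h\langle B\rangle,\qquad S=\langle\eta U\rangle+\tfrac h2\langle\eta B\rangle.\tag{5.19}$$
In the new units, (5.9) becomes
$$|\mathbb E'[\phi\eta']|\le\tilde O(h)\sup\mathbb E'|\phi|+\tilde O(1)\sup\mathbb E'|\dot\phi|.\tag{5.20}$$
By Lemmas 5.1 and 5.2, $z=\tilde O(h)$, and the $L^2$-norms of $f$ and $u$ are $\tilde O(h^{1/2})$. The $L^2$-norms of $\dot f$ and $\dot u$ are $O(h)$. Applying (5.20) to $\phi=fu'$, we get
$$U=\tilde O(h^{3/2})\quad\text{uniformly in the path}.\tag{5.21}$$

*Proof of Theorem 4.1.* For rewire-to-random, $h^{-1}\dot a=-2|\omega-\omega'|+q+q'$ up to an error $\tilde O(h^{1/2})$ in $L^1(\mu_p\otimes\mu_p)$. Hence $B=v(4\eta-\theta)+\tilde O(h^{1/2})$ in $L^1(\mu_p)$. By (5.19) and (5.21),
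$$\langle z\rangle=-\theta vh+\tilde O(h^{3/2}),\qquad S=2v^2h+\tilde O(h^{3/2}).$$
Since $\theta^2=1-4v$, (5.17) gives $\chi=1-(1-2v)h+\tilde O(h^{3/2})$. This is (i). Part (ii) is proved in Appendix A. $\square$

*Proof of Corollary 4.2.* Take the fourth finite difference at five equally spaced points of $I$. It vanishes on quadratic polynomials, and it is a nonzero constant on $v^2=p^2(1-p)^2$. By Theorem 4.1, its value on $D$ is of exact order $h$ for rewire-to-random, and of exact order $h^3$ for rewire-to-same. $\square$

## Appendix A. The arch for rewire-to-same

We keep the notation of Section 5.3, and repeatedly use
$$\eta^2=v+\theta\eta,\qquad q\eta=(1-2v)\eta+\theta v.$$

### A.1 Exact identities

For this rule $\gamma=q/v$, and (5.5) gives
$$\dot u=h\big[-qu+(\chi-1)q-(\theta-2\eta)z\big],\qquad B=2\eta-(2-q)g+(\chi-1)q\eta.\tag{A.1}$$
By (5.17), $\langle\eta g\rangle=-v(\chi-1)$. Hence $\langle B\rangle=0$ and $\langle\eta B\rangle=2v\chi$, and (5.19) becomes
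$$\langle z\rangle=\langle uz\rangle-\langle u^2\eta\rangle,\qquad S=\langle z^2\rangle-\langle u\eta z\rangle+hv\chi.\tag{A.2}$$
Together with (5.17), this yields
$$v\chi(1+h)=v+\theta\langle z\rangle-\langle z^2\rangle+\langle u\eta z\rangle.\tag{A.3}$$
The vanishing of the mean drifts of $uz$, $u\eta z$, $u^2$, $u^2\eta$, $z^2$ and $\eta z^2$ gives
$$\begin{aligned}
\langle uz\rangle&=\langle z\dot u\rangle+\langle uU\rangle+h\langle uB\rangle,\\
2\langle u\eta z\rangle&=\langle\eta z\dot u\rangle+\langle uzg\rangle+\langle u\eta U\rangle+h\langle u\eta B\rangle,\\
\langle qu^2\rangle&=(\chi-1)\theta\langle z\rangle-\theta\langle uz\rangle+2\langle u\eta z\rangle,\\
\langle u^2\eta\rangle&=\langle u^2g\rangle+2\langle\eta u\dot u\rangle,\\
\langle z^2\rangle&=\langle zU\rangle+h\langle zB\rangle,\\
3\langle\eta z^2\rangle&=\langle z^2g\rangle+2\langle\eta zU\rangle+2h\langle\eta zB\rangle.
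\end{aligned}\tag{A.4}$$

### A.2 Orders of magnitude

By Lemma 5.1 and (A.1), uniformly in the path,
$$z,\ u,\ g,\ \chi-1=\tilde O(h),\qquad\dot u=\tilde O(h^2),\qquad B=2\eta+\tilde O(h).$$
In particular, $\langle z\rangle=\tilde O(h^2)$ by (A.2). By (5.21), the first two lines of (A.4) are $\tilde O(h^3)+\tilde O(h^{3/2})\langle u^2\rangle^{1/2}$. The third line then gives $\langle u^2\rangle=\tilde O(h^3)$, and the fourth gives $\langle u^2\eta\rangle=\tilde O(h^{7/2})$. Therefore $\langle uz\rangle$, $\langle u\eta z\rangle$ and $\langle z\rangle$ are all $\tilde O(h^3)$.

Put $W=\mathbb E'[fz']$. Applying (5.20) once more to $fu'$, we get $U=W+\tilde O(h^{5/2})$. From (5.5),
$$\dot f=2h\eta\eta'/v+O(h|f|)+\tilde O(h^2).$$
Together with (5.18), this gives
$$\dot W=-W+2hz+2h\eta S/v+\mathbb E'[fU']+\tilde O(h^{5/2}).\tag{A.5}$$
By (5.21), $\mathbb E'[fU']=\tilde O(h^2)$, so that $W$ and $U$ are $\tilde O(h^2)$. It follows in turn that $\mathbb E'[fU']=\tilde O(h^{5/2})$.

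### A.3 Evaluation

From (A.2), (5.17) and the last two lines of (A.4), we obtain successively $S=vh+\tilde O(h^2)$, $\chi-1=-h+\tilde O(h^2)$, and
$$\langle z^2\rangle=2vh^2+\tilde O(h^3),\qquad\langle\eta z^2\rangle=\tfrac43\theta vh^2+\tilde O(h^3),\qquad S=v(h+h^2)+\tilde O(h^3).$$
Below, $\simeq$ denotes equality up to $\tilde O(h^{7/2})$. The first two lines of (A.4), with (A.1) and (A.2), give
$$\langle z\rangle\simeq h\big[(\chi-1)\theta S-\theta\langle z^2\rangle+2\langle\eta z^2\rangle\big]\simeq-\tfrac13\theta vh^3,$$
$$2\langle u\eta z\rangle\simeq h\big[(\chi-1)(1-2v)S+\theta\langle\eta z^2\rangle+2v\langle z^2\rangle\big]\simeq\big(\tfrac12-\tfrac16\theta^2\big)vh^3.$$
By symmetry, $\langle\eta W\rangle=\langle z^2\rangle-\langle z\rangle^2$. The mean drift of $zW$, computed from (5.18) and (A.5), therefore gives
$$\langle zU\rangle\simeq\langle zW\rangle\simeq h\langle\eta W\rangle+h\langle z^2\rangle+hS^2/v\simeq5vh^3.$$
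Furthermore,
$$h\langle zB\rangle\simeq h\big[2S-(2-2v)\langle z^2\rangle+\theta\langle\eta z^2\rangle+(\chi-1)(1-2v)S\big]\simeq2vh^2-\big(\tfrac32+\tfrac16\theta^2\big)vh^3.$$
By the fifth line of (A.4), $\langle z^2\rangle\simeq2vh^2+(\frac72-\frac16\theta^2)vh^3$. Substitution into (A.3) yields
$$\chi(1+h)\simeq1-2h^2-\tfrac14(13+\theta^2)h^3,$$
that is,
$$\chi\simeq1-h-h^2-\tfrac14(9+\theta^2)h^3.$$
Since $\theta^2=1-4v$, this is Theorem 4.1(ii). $\square$
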